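\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mF}{\mathbf{F}}
\newcommand{\Zbar}{\overline{\mathbf{Z}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
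\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Result}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Integrality of critical values at all primes]{Integrality at all primes of critical values of the Rankin--Selberg $L$-function for $\GL_n\times\GL_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical values of the Rankin--Selberg convolution of two cohomological cuspidal representations of $\GL_n$ and $\GL_{n-1}$ with interlacing weights become algebraic integers after multiplication by an explicit factor and division by integrally normalised Whittaker periods. The base field and the ramification are arbitrary, and no prime is excluded. The periods are normalised by Weyl lattices, and the classical convolution Euler factors are used at the places where both representations ramify. Examples over $\mQ(\sqrt{-3})$ show that the statement fails for the lattices spanned by products of minors, and also for the complete Euler factors.
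\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a number field and $n\geq 2$. Let $\pi$ and $\pi'$ be cohomological cuspidal automorphic representations of $\GL_n$ and $\GL_{n-1}$ over $F$, with conductors $\gN$ and $\gN'$. Their weights $\lambda=(\lambda_\sigma)$ and $\mu=(\mu_\sigma)$ are indexed by the embeddings $\sigma\colon F\to\mC$. We consider the integers $m$ such that
\begin{equation}\label{eq:interlace}
-\lambda_{\sigma,n}\geq\mu_{\sigma,1}+m\geq-\lambda_{\sigma,n-1}\geq\dots\geq\mu_{\sigma,n-1}+m\geq-\lambda_{\sigma,1}\qquad\text{for all }\sigma .
\end{equation}
If there is one such integer, then the corresponding points $\frac12+m$ are exactly the critical points of $L(s,\pi\times\pi')$; see \cite{Rag}.

The rationality of these critical values is well understood. For $n=2$ it is due to Manin, Shimura and Hida (see \cite{Man,Hid}). For general $n$, the modular symbols of Kazhdan, Mazur and Schmidt \cite{KMS} were developed by Mahnkopf \cite{Mah} and Raghuram \cite{Rag}, and their archimedean component was shown to be nonzero by Sun \cite{Sun}. Li, Liu and Sun \cite{LLS} then determined how this component depends on $m$. They obtained rationality over every number field, with respect to the Whittaker periods of Raghuram and Shahidi \cite{RS}.

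The study of congruences requires more: all the critical values should be integral at a prime $\gP$ above $p$ after division by the same periods. Hara, Miyazaki and Namikawa \cite{HMN} call this \emph{uniform integrality}. They normalise the periods by new vectors and by the \emph{determinantal lattice}, which is spanned by products of minors. Their integrality theorem \cite[Main Result II]{HMN} has four hypotheses:
\begin{enumerate}
\item[(H1)] $p>\lambda_{\sigma,1}-\lambda_{\sigma,n}+n-2$ for every $\sigma$;
\item[(H2)] $\pi'$ is unramified at every finite place;
\item[(H3)] $\gN$ is prime to the discriminant of $F$;
\item[(H4)] $F$ is totally imaginary.
\end{enumerate}
The purpose of this article is to prove an integrality theorem with none of these hypotheses.

\subsection{Main result and comparison with previous research}

At a finite place $v$, write $L(s,\pi_v)=\prod_i(1-\alpha_iq_v^{-s})^{-1}$ and $L(s,\pi'_v)=\prod_j(1-\beta_jq_v^{-s})^{-1}$, and put
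\begin{equation}\label{eq:flat}
L^\flat(s,\pi_v\times\pi'_v)=\prod_{i,j}(1-\alpha_i\beta_jq_v^{-s})^{-1}.
\end{equation}
Let $L^\flat(s,\pi\times\pi')$ be the product of these factors and of the usual archimedean factors. This is the classical Rankin--Selberg convolution. The factor \eqref{eq:flat} equals $L(s,\pi_v\times\pi_v')$ as soon as one of $\pi_v$ and $\pi_v'$ is unramified \cite{JPSS83}. In particular,
\[
L^\flat(s,\pi\times\pi')=L(s,\pi\times\pi')\qquad\text{if $\gN$ and $\gN'$ are coprime.}
\]

Let $\Zbar\subset\mC$ be the ring of all algebraic integers. In Definition~\ref{dfn:period} we attach a period $\Omega(\pi,\xi)\in\mC^\times/\Zbar^\times$ to $\pi$ and an admissible system of signs $\xi$ at the real places. It is defined by the new vector and by cohomology with coefficients in the \emph{Weyl lattice}, the lattice generated by an extremal weight vector. It does not depend on $\pi'$, on $m$ or on a prime.

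\begin{Main}[see Theorem~\ref{thm:main}]
Let $F$, $\pi$ and $\pi'$ be arbitrary as above, and let $m$ satisfy \eqref{eq:interlace}. Let $\xi,\xi'$ be the unique admissible signs with $\xi_v\xi'_v=(-1)^{n+m}$ at every real place. Then
\[
\prod_\sigma\sigma(\gN')^{\lambda_{\sigma,1}}\cdot\cC(m)\,\frac{L^\flat(\frac12+m,\pi\times\pi')}{\Omega(\pi,\xi)\,\Omega(\pi',\xi')}\ \subset\ \Zbar ,
\]
where
\begin{equation}\label{eq:C}
\cC(m)=\zeta\, e(\gN')\,D_F^{\frac12(n-1)(n-2)m-\frac1{12}n(n-1)(2n-1)}\prod_{v\nmid\infty}\varepsilon\bigl(1-\tfrac n2-m,\pi_v^{\prime\vee},\psi_{n,v}\bigr).
\end{equation}
Here $\zeta$ is a fourth root of unity, $D_F$ is the absolute value of the discriminant, and $e(\gN')$ is the number of roots of unity $u\in F$ such that $u\equiv1\bmod\gN'$ and $u^{n-1}$ is positive at all real places.
\end{Main}

Theorem~\ref{thm:main} also records the equivariance under $\mathrm{Aut}(\mC)$. Under (H1)--(H4), our normalised value is $e(\gN')$ times that of \cite{HMN}, formed with the same cohomology classes, up to a root of unity. In Section~\ref{sec:compare} we show that the periods of \cite{HMN} can still be used without (H1) whenever the Weyl modules are simple modulo $p$ or the representations are ordinary.

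\begin{rmk}
One would most like to keep the conclusion of \cite{HMN} unchanged and simply delete the hypotheses. That statement is false. Each of the three differences in our formulation is needed, already for $n=2$ and $F=\mQ(\sqrt{-3})$ (Theorem~\ref{thm:sharp}).
\begin{enumerate}
\item With the determinantal lattice, (H1) cannot be deleted. The base change of Ramanujan's $\Delta$ is a counterexample at $p=7$, the largest prime that (H1) excludes.
\item One cannot replace $L^\flat$ by $L$ in general, even at a prime which satisfies (H1) and does not divide $6\gN\gN'$. A twist of the same base change is a counterexample at $p=691$.
\item The factor $e(\gN')$ cannot be deleted. It is the order of the generic stabiliser on the cycle of integration, and it matters only when $p$ divides the number of roots of unity of $F$. It does not appear in the version of \cite{HMN} cited here, and our example shows that it has to be inserted there too.
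\end{enumerate}
We do not prove that the periods are optimal for $n\geq3$, in the sense that the normalised values have no common divisor as $\pi'$ varies.
\end{rmk}

To our knowledge, \cite{HMN} is the only earlier theorem of this kind for general $n$. The results of \cite{LLS} hold up to factors in a number field; in particular the rationality and equivariance in Theorem~\ref{thm:main} are not new. The later papers of Jin, Liu and Sun \cite{JLS} and of Jin and Tian \cite{JT} concern the archimedean modular symbols. Januszewski's $p$-adic measures \cite{Jsz} bound the denominators of twisted values in the ordinary case, with other normalisations of the periods.

\subsection{Strategy and contents of the article}

We express the normalised value as one cup product of integral classes. There are three local ingredients.

The first is the branching pairing. Hypothesis (H1) comes from the denominators of the Gel'fand--Tsetlin basis. On translates of extremal vectors, however, the pairing is a product of minors, as in \cite[Lemma 2.4]{HMN}. It is therefore integral on the Weyl lattices at every prime. For $n=2$ this amounts to the classical use of the dual of the module of polynomials.

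The second is the archimedean period relation of \cite{LLS,JLS}, which we quote. We check that the pairing used there is, up to sign, our primitive integral pairing.

The third is a translate of the new vector of $\pi$ that is invariant under the level group of $\pi'$, so that no group index enters the cup product. We evaluate its zeta integral exactly. Booker, Krishnamurthy and Lee \cite{BKL} obtained the factor \eqref{eq:flat} from unipotent averages of new vectors. The use of a single unipotent translate together with the Godement--Jacquet functional equation is an idea of Nelson \cite{Nel}.

Section~\ref{sec:main} states these ingredients and deduces the main theorem. They are proved in Sections~\ref{sec:alg}, \ref{sec:arch} and~\ref{sec:fin}. Section~\ref{sec:compare} contains the comparison with \cite{HMN}, and Section~\ref{sec:examples} contains the counterexamples.

\subsection{Basic notation}

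We put $r=n-1$ and $\iota(h)=\diag(h,1)$. Let $N_k\subset\GL_k$ be the upper unipotent subgroup, $\overline B_k$ the lower Borel subgroup, and $w_k$ the antidiagonal permutation matrix. The ad\`eles of $F$ are denoted by $\mA=\mA_\infty\times\mA_\fin$, and $E\subset\mC$ is the normal closure of $F$. The group $\cK_k(\gN)\subset\GL_k(\widehat\cO_F)$ consists of the matrices whose last row is congruent to $(0,\dots,0,1)$ modulo $\gN$; we use the same notation locally. At an infinite place, $K_{k,v}$ is $\mathrm{SO}(k)$ or $\mathrm U(k)$. We put $K_k=\prod_{v\mid\infty}K_{k,v}$ and $\widetilde K_k=\prod_{v\mid\infty}\mR_{>0}K_{k,v}$.

Let $\psi$ be the character of $F\backslash\mA$ obtained through the trace from the character of $\mQ\backslash\mA_\mQ$ with real component $\exp(2\pi\sqrt{-1}x)$. Whittaker models $\cW(\cdot)$ on $\GL_k$ are taken with respect to $\psi_k=\psi^{(-1)^k}$, so that $\psi_r=\psi_n^{-1}$. Unipotent groups carry the self-dual measures. Archimedean $L$-factors are built from $\Gamma_\mR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\mC(s)=2(2\pi)^{-s}\Gamma(s)$. Given a Haar measure on $\GL_r(F_v)$, the local zeta integral is
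\[
Z_v(s,W,W')=\int_{N_r(F_v)\backslash\GL_r(F_v)}W(\iota(h))W'(h)\lvert\det h\rvert_v^{s-\frac12}\,dh .
\]

\section{Main results}\label{sec:main}

\subsection{Weyl lattices and the branching pairing}

For a dominant $\lambda\in\mZ^k$, let $V(\lambda)$ be the \emph{dual} of the irreducible representation of $\GL_{k/\mQ}$ with highest weight $\lambda$. Fix a lowest weight vector $v_\lambda\in V(\lambda)$; its weight is $-\lambda$. The Weyl lattice $M(\lambda)$ is the module generated by $v_\lambda$ under Kostant's $\mZ$-form of the enveloping algebra. Equivalently, it is the $\mZ$-span of the coefficients of $uv_\lambda$, regarded as a polynomial in the entries of $u\in N_k$. It is a module for the group scheme $\GL_{k/\mZ}$, and it is the direct sum of its weight spaces; see \cite[II.1 and II.8.3]{Jtz}.

Let $\lambda\in\mZ^n$, $\mu\in\mZ^r$ and $m$ satisfy the inequalities \eqref{eq:interlace}. With $\nu_i=-\mu_{n-i}-m$ they read $\lambda_i\geq\nu_i\geq\lambda_{i+1}$. For $y\in\GL_n$, let $A_i(y)$ be the minor with rows $1,\dots,i$ and columns $n-i+1,\dots,n$. Let $B_i(y)$ be the minor with rows $1,\dots,i$ and columns $n-i,\dots,n-1$. Put
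\[
P(y)=(\det y)^{\lambda_n}\prod_{i=1}^{r}A_i(y)^{\lambda_i-\nu_i}B_i(y)^{\nu_i-\lambda_{i+1}} .
\]

\begin{prop}\label{prop:alg}
There is a unique $\GL_r$-equivariant map $\phi_m\colon V(\lambda)\otimes V(\mu)\to\det^m$ such that $\phi_m(y^{-1}v_\lambda\otimes v_\mu)=P(y)$ for all $y\in\GL_n$. It maps $M(\lambda)\otimes M(\mu)$ into $\mZ$.
\end{prop}

For weights indexed by a set of embeddings, we use the same symbols for the tensor products over the embeddings.

\subsection{Generators of the relative Lie algebra cohomology}

Let $v$ be an infinite place. Put $b_{k,v}=\lfloor k^2/4\rfloor$ if $v$ is real and $b_{k,v}=k(k-1)/2$ if $v$ is complex. Let $\tau$ be an irreducible generic essentially unitary representation of $\GL_k(F_v)$. It is cohomological of weight $\lambda=(\lambda_\sigma)_{\sigma\mid v}$ if
\[
H(\tau)=H^{b_{k,v}}\bigl(\mathfrak{gl}_k(F_v),\mR_{>0}K_{k,v};\cW(\tau)\otimes V(\lambda)\bigr)
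\]
is nonzero. At a real place we call $\xi\in\{\pm1\}$ \emph{admissible} if it is an eigenvalue of the nontrivial element of $\mathrm O(k)/\mathrm{SO}(k)$ on $H(\tau)$. Both signs are admissible if $k$ is even, and exactly one is admissible if $k$ is odd. The eigenspaces are lines. At a complex place $H(\tau)$ is a line and signs are to be ignored. See \cite[Lemme 3.14]{Clo} and \cite[Section 2.1]{LLS}.

Let $\gp_r$ be the tangent space of $\GL_r(F_v)/K_{r,v}$ at the origin. Its dimension is $b_{n,v}+b_{r,v}$. Fix once and for all a basis $\mathbf X$ of its top exterior power. This determines an invariant orientation and an invariant measure on $\GL_r(F_v)/K_{r,v}$. Together with the probability measure on $K_{r,v}$, it gives a Haar measure on $\GL_r(F_v)$. Let $\tau$ and $\tau'$ be representations of $\GL_n(F_v)$ and $\GL_r(F_v)$ as above, with weights satisfying \eqref{eq:interlace}. For $\kappa\in H(\tau)$ and $\kappa'\in H(\tau')$, the archimedean modular symbol is
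\[
\wp_m(\kappa,\kappa')=\Bigl(\frac{Z_v(s,\cdot,\cdot)}{L(s,\tau\times\tau')}\Big|_{s=\frac12+m}\otimes\phi_m\Bigr)\bigl((\iota^*\kappa\wedge\kappa')(\mathbf X)\bigr).
\]

\begin{prop}\label{prop:arch}
There are generators $\kappa(\tau,\xi)$ of the $\xi$-eigenspaces of $H(\tau)$, for all $k$, $\tau$ and admissible $\xi$, with the following properties. For $k=1$ the generator is $\tau\otimes v_\lambda$. If \eqref{eq:interlace} holds, and if $\xi\xi'=(-1)^{n+m}$ when $v$ is real, then $\wp_m(\kappa(\tau,\xi),\kappa(\tau',\xi'))$ is a fourth root of unity.
\end{prop}

We use the generators constructed in Section~\ref{sec:arch}. They are determined recursively in $k$, with no scaling left free.

\subsection{New vectors and non-archimedean zeta integrals}

Let $v$ be a finite place, $\varpi$ a uniformiser and $\delta$ a generator of the local different. Put $\boldsymbol\delta_k=\diag(\delta^{k-1},\dots,\delta,1)$. An irreducible generic representation $\tau$ of $\GL_k(F_v)$ with conductor $(\varpi^c)$ has a unique $\cK_k(\varpi^c)$-invariant Whittaker function $W_\tau$ with $W_\tau(\boldsymbol\delta_k^{-1})=1$; see \cite{JPSS81,Jac,Mat}.

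Let $\tau$ and $\tau'$ be irreducible generic representations of $\GL_n(F_v)$ and $\GL_r(F_v)$, and let $(\varpi^c)$ now be the conductor of $\tau'$. Put $x_v=1_n$ if $c=0$, and
\[
x_v=\begin{pmatrix}1_{n-2}&&\\&\varpi^c&1\\&0&1\end{pmatrix}\qquad\text{if }c>0 .
\]

\begin{prop}\label{prop:fin}
For $k\in\cK_r(\varpi^c)$, the matrix $x_v^{-1}\iota(k)x_v$ lies in $\GL_n(\cO_v)$ and has last row $(0,\dots,0,1)$. If $\cK_r(\varpi^c)$ is given volume one, then
\[
Z_v(s,\tau(x_v)W_\tau,W_{\tau'})=\lvert\delta\rvert_v^{\frac{r(r+1)(2r+1)}{12}-\frac{r(r-1)}2(s-\frac12)}\,\varepsilon\bigl(1-s-\tfrac r2,\tau^{\prime\vee},\psi_{n,v}\bigr)\,L^\flat(s,\tau\times\tau').
\]
\end{prop}

\subsection{Integral Whittaker periods}

Let $\pi$ be a cohomological cuspidal representation of $\GL_k(\mA)$ with weight $\lambda$ and conductor $\gN$. Put
\[
Y=\GL_k(F)\backslash\GL_k(\mA)/\widetilde K_k\cK_k(\gN),\qquad V=V(\lambda)\otimes E,\qquad M=M(\lambda)\otimes\cO_E .
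\]
The group $\GL_k(F)$ acts on the $\sigma$-th factor of $V$ through $\sigma$. In the same way $\GL_k(\mA_\fin)$ acts on $V\otimes_\mZ\widehat\mZ$. For $g\in\GL_k(\mA)$ we put $gM=V\cap g_\fin(M\otimes\widehat\mZ)$.

Let $\cV$ be the sheaf on the topological space $Y$ whose sections over $U$ are the locally constant functions $f$, from the preimage of $U$ in $\GL_k(\mA)/\widetilde K_k\cK_k(\gN)$ to $V$, such that $f(\gamma g)=\gamma f(g)$ for $\gamma\in\GL_k(F)$. Let $\cM\subset\cV$ be defined by the condition $f(g)\in gM$. The level is not assumed to be neat. Put $b_k=\sum_{v\mid\infty}b_{k,v}$. The $\cO_E$-module $H^{b_k}_{\rm c}(Y,\cM)$ is finitely generated, and its image is a lattice in $H^{b_k}_{\rm c}(Y,\cV)$. A class in $H^{b_k}_{\rm c}(Y,\cV_\mC)$ is called \emph{integral} if it lies in the $\Zbar$-span of this lattice. For a maximal ideal $\gP$ of $\Zbar$, it is called \emph{$\gP$-integral} if it lies in the span over the localisation $\Zbar_\gP$.

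Identify $\pi$ with its Whittaker model, and fix an order of the infinite places. For admissible signs $\xi=(\xi_v)$, the tensor
\[
\bigotimes_{v\mid\infty}\kappa(\pi_v,\xi_v)\otimes\bigotimes_{v\nmid\infty}W_{\pi_v}
\]
is a cocycle with values in $\pi\otimes V(\lambda)$. Applying $g_\infty$ to its value at $g$ gives a closed, rapidly decreasing $\cV_\mC$-valued form on $Y$. This defines a nonzero class $\delta(\pi,\xi)\in H^{b_k}_{\rm c}(Y,\cV_\mC)$; see \cite{Bor}. Let $\cL(\pi,\xi)$ be the line it spans.

An automorphism $\alpha$ of $\mC$ acts semilinearly on the coefficients and permutes the tensor factors. The induced map on cohomology carries $\cL(\pi,\xi)$ to $\cL({}^\alpha\pi,\xi)$, and $\cL(\pi,\xi)$ is defined over the rationality field of $\pi$; see \cite[Th\'eor\`emes 3.13 and 3.19]{Clo}, \cite[Section 3.2]{Mah} and \cite{RS}. Over a large enough number field, the integral classes in $\cL(\pi,\xi)$ therefore form a projective module of rank one over the ring of integers. Every ideal becomes principal in a finite extension, so over $\Zbar$ they form a free module of rank one.

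\begin{dfn}\label{dfn:period}
For $0\neq\eta\in\cL(\pi,\xi)$, define $\Omega_\eta$ by $\delta(\pi,\xi)=\Omega_\eta\,\eta$. The \emph{integral Whittaker period} $\Omega(\pi,\xi)\in\mC^\times/\Zbar^\times$ is $\Omega_\eta$ for a generator $\eta$ of the module of integral classes in $\cL(\pi,\xi)$.
\end{dfn}

\subsection{The cup product pairing and zeta integrals}

We return to $\pi$, $\pi'$ and an integer $m$ satisfying \eqref{eq:interlace}. Objects attached to $\pi'$ carry a prime. Put
\[
\cY=\GL_r(F)\backslash\GL_r(\mA)/K_r\cK_r(\gN'),\qquad x=(x_v)_{v\nmid\infty},\qquad \ga=\prod_\sigma\sigma(\gN')^{-\lambda_{\sigma,1}}\cO_E .
\]
The space $\cY$ is an oriented orbifold of dimension $b_n+b_r$. By the first assertion of Proposition~\ref{prop:fin}, $h\mapsto\iota(h)x$ defines a map $j\colon\cY\to Y$, whatever $\gN$ is. This map is proper by the lemma of Borel and Prasad \cite[Lemma 2.7]{Ash}. Let $\mathrm{pr}\colon\cY\to Y'$ be the projection.

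For $h\in\GL_r(\mA)$ put
\[
\vartheta(h)=\lvert\det h_\fin\rvert\prod_{v\text{ real}}\sgn(\det h_v)\in\mQ^\times .
\]
Then $\vartheta(\gamma h)=\mathrm N_{F/\mQ}(\det\gamma)^{-1}\vartheta(h)$ for $\gamma\in\GL_r(F)$. Hence
\begin{equation}\label{eq:sheafpairing}
(f,f')\longmapsto\Bigl(h\mapsto\vartheta(h)^m\phi_m\bigl(f(\iota(h)x)\otimes f'(h)\bigr)\Bigr)
\end{equation}
is a pairing from $j^*\cV\times\mathrm{pr}^*\cV'$ to the constant sheaf $E$. Using it, we define
\[
[\eta,\eta']_m=\int_{\cY}j^*\eta\cup\mathrm{pr}^*\eta'\qquad\text{for }\eta\in H^{b_n}_{\rm c}(Y,\cV_\mC),\ \eta'\in H^{b_r}_{\rm c}(Y',\cV'_\mC).
\]
The integral is taken over the underlying space of $\cY$; we do not divide by the orders of stabilisers.

\begin{lem}\label{lem:integral}
If $\eta$ and $\eta'$ are $\gP$-integral, then $[\eta,\eta']_m\in\ga\Zbar_\gP$. For all classes $\eta,\eta'$ and all $\alpha\in\mathrm{Aut}(\mC)$ we have $\alpha([\eta,\eta']_m)=[\alpha\eta,\alpha\eta']_m$.
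\end{lem}

\begin{proof}
The matrix $x_v$ is the product of an element of $\GL_n(\cO_v)$ and $\diag(1,\dots,1,\varpi^c,1)$. Every coordinate of every weight of $V(\lambda_\sigma)$ is at least $-\lambda_{\sigma,1}$. Since $M$ is the sum of its weight spaces, we get $xM\subset\ga M$. By Proposition~\ref{prop:alg} and equivariance,
\[
\phi_m\bigl(\iota(h)xM\otimes hM'\bigr)\subset\ga\prod_\sigma\sigma(\mathfrak d_h)^m,
\]
where $\mathfrak d_h$ is the fractional ideal of $\det h_\fin$. The ideal $\prod_\sigma\sigma(\mathfrak d_h)\cO_E$ is generated by $\vartheta(h)^{-1}$. So \eqref{eq:sheafpairing} maps $j^*\cM\times\mathrm{pr}^*\cM'$ to the constant sheaf $\ga$.

Let $\cY^\circ\subset\cY$ be the open dense subset over which the stabilisers act trivially. It is an oriented manifold, and its complement has smaller dimension. Thus $H_{\rm c}^{\rm top}(\cY^\circ,\mZ)\to H^{\rm top}_{\rm c}(\cY,\mZ)$ is surjective, and $\int_\cY$ is integer-valued on $H^{\rm top}_{\rm c}(\cY,\mZ)$. This proves the first assertion. It also shows that $\int_\cY$ commutes with $\alpha$. So does \eqref{eq:sheafpairing}, because $\vartheta$ is rational and each factor of $\phi_m$ is defined over $\mQ$ by a formula depending only on the weights.
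\end{proof}

\begin{lem}\label{lem:formula}
If $\xi_v\xi_v'=(-1)^{n+m}$ at all real places, then
\[
[\delta(\pi,\xi),\delta(\pi',\xi')]_m=\cC(m)L^\flat(\tfrac12+m,\pi\times\pi').
\]
\end{lem}

\begin{proof}
Give $\GL_r(\mA)$ the product of the measures fixed above; in particular $\cK_r(\gN')$ has volume one. An element of $\GL_r(F)$ fixes a nonempty open subset of $\GL_r(\mA)/K_r\cK_r(\gN')$ pointwise if and only if it is a scalar belonging to $K_r\cK_r(\gN')$. There are exactly $e(\gN')$ such scalars. Hence the integral of a top-degree form over $\cY$ is $e(\gN')$ times the integral of its coefficient over $\GL_r(F)\backslash\GL_r(\mA)$.

The cup product is computed by the product of the two cuspidal forms, as in \cite{KMS,Mah,Rag}. The action of $h_\infty$ on the coefficients contributes $\prod_\sigma\sigma(\det h_\infty)^m$, and the product of this with $\vartheta(h)^m$ is $\lvert\det h\rvert^m$. The coefficient of the form is therefore a finite linear combination of functions $\varphi(\iota(h)x)\varphi'(h)\lvert\det h\rvert^m$ with $\varphi\in\pi$ and $\varphi'\in\pi'$. Here the finite parts of the Whittaker functions of $\varphi$ and $\varphi'$ are the new vectors. Replace the exponent $m$ by $s-\frac12$, unfold the global Rankin--Selberg integral for large $\mathrm{Re}(s)$, and continue analytically to $s=\frac12+m$. We obtain
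\[
\pm e(\gN')\prod_{v\mid\infty}\wp_m\bigl(\kappa(\pi_v,\xi_v),\kappa(\pi'_v,\xi'_v)\bigr)\cdot\Bigl(\prod_{v\mid\infty}L(s,\pi_v\times\pi'_v)\prod_{v\nmid\infty}Z_v(s,\pi_v(x_v)W_{\pi_v},W_{\pi'_v})\Bigr)\Big|_{s=\frac12+m},
\]
where the sign comes from reordering the differential forms. Define $\zeta$ to be this sign times the product of the $\wp_m$. It is a fourth root of unity by Proposition~\ref{prop:arch}. Proposition~\ref{prop:fin} and $\prod_v\lvert\delta\rvert_v=D_F^{-1}$ now give \eqref{eq:C}.
\end{proof}

\subsection{Uniform integrality at all primes}

\begin{thm}\label{thm:main}
Let $F$ be any number field. Let $\pi$ and $\pi'$ be any cohomological cuspidal automorphic representations of $\GL_n(\mA)$ and $\GL_{n-1}(\mA)$, and let $m$ satisfy \eqref{eq:interlace}. Let $\xi,\xi'$ be the admissible signs with $\xi_v\xi'_v=(-1)^{n+m}$ at all real places. For nonzero $\eta\in\cL(\pi,\xi)$ and $\eta'\in\cL(\pi',\xi')$ put
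\[
L^{\rm alg}(m;\eta,\eta')=\cC(m)\frac{L^\flat(\frac12+m,\pi\times\pi')}{\Omega_\eta\,\Omega_{\eta'}} .
\]
\begin{enumerate}
\item For every maximal ideal $\gP$ of $\Zbar$, if $\eta$ and $\eta'$ are $\gP$-integral, then $L^{\rm alg}(m;\eta,\eta')\in\ga\Zbar_\gP$. In particular,
\[
\cC(m)\frac{L^\flat(\frac12+m,\pi\times\pi')}{\Omega(\pi,\xi)\,\Omega(\pi',\xi')}\in\prod_\sigma\sigma(\gN')^{-\lambda_{\sigma,1}}\,\Zbar .
\]
\item For $\alpha\in\mathrm{Aut}(\mC)$ we have $\alpha(L^{\rm alg}(m;\eta,\eta'))=L^{\rm alg}(m;\alpha\eta,\alpha\eta')$, where the right-hand side is formed with ${}^\alpha\pi$ and ${}^\alpha\pi'$.
\end{enumerate}
\end{thm}

\begin{proof}
The signs exist and are unique because exactly one of $n$ and $n-1$ is odd. Lemma~\ref{lem:formula} gives $L^{\rm alg}(m;\eta,\eta')=[\eta,\eta']_m$, and the same holds for the conjugate representations. Both assertions now follow from Lemma~\ref{lem:integral}.
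\end{proof}

\section{The branching pairing on Weyl lattices}\label{sec:alg}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
By the branching rule, the equivariant maps $\phi\colon V(\lambda)\otimes V(\mu)\to\det^m$ form a line. For $\phi\neq0$, the function $Q(y)=\phi(y^{-1}v_\lambda\otimes v_\mu)$ is nonzero, since $v_\lambda$ and $v_\mu$ generate their representations. It satisfies
\[
Q(by\iota(b'))=\prod_{i=1}^nb_{ii}^{\lambda_i}\prod_{i=1}^r(b'_{n-i,n-i})^{\nu_i}\,Q(y)\qquad(b\in\overline B_n,\ b'\in\overline B_r).
\]
Each $A_i$ and each $B_i$ is semi-invariant under $\overline B_n\times\overline B_r$. Adding the exponents shows that $P$ has the same character as $Q$. The group $\overline B_n\times\overline B_r$ has a dense orbit on $\GL_n$, so $Q$ is a constant multiple of $P$. This proves the existence and uniqueness of $\phi_m$.

For $u\in N_n$ and $u'\in N_r$ we have
\[
\phi_m(uv_\lambda\otimes u'v_\mu)=P(u^{-1}\iota(u')).
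\]
The right-hand side is a polynomial with integer coefficients in the entries of $u$ and $u'$. Comparing coefficients gives $\phi_m(M(\lambda)\otimes M(\mu))\subset\mZ$.
\end{proof}

The pairing of \cite{LLS,JLS} is normalised by matrices $z_k\in\GL_k(\mZ)$. Here $z_0$ is empty, $z_1=(1)$, and
\[
z_k=\iota(w_{k-1})\begin{pmatrix}{}^tz_{k-2}^{-1}&0\\0&1_2\end{pmatrix}\begin{pmatrix}{}^tz_{k-1}w_{k-1}z_{k-1}&{}^t(0,\dots,0,1)\\0&1\end{pmatrix}\qquad(k\geq2).
\]

\begin{lem}\label{lem:z}
We have $\phi_m(z_n^{-1}v_\lambda\otimes z_r^{-1}v_\mu)=\pm1$.
\end{lem}

\begin{proof}
Put $y_k=z_k\iota(z_{k-1})^{-1}$. By equivariance the value is $\pm P(y_n)$. The recursion gives $y_1=(1)$ and
\[
y_k=\begin{pmatrix}w_{k-1}\,{}^ty_{k-1}\,w_{k-1}&{}^t(1,0,\dots,0)\\0&1\end{pmatrix}.
\]
The $(a,b)$-entry of the upper left block is the $(k-b,k-a)$-entry of $y_{k-1}$. For $1\leq i\leq k-1$ it follows that $B_i(y_k)=\pm A_i(y_{k-1})$. Expansion along the last column gives $A_i(y_k)=\pm B_{i-1}(y_{k-1})$, where $B_0=1$. Also $A_k(y_k)=\det y_k=\pm1$. By induction all these minors are $\pm1$.
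\end{proof}

\section{Archimedean modular symbols}\label{sec:arch}

Fix an infinite place $v$. We write $\sgn$ for the sign of the determinant, which is taken to be trivial when $v$ is complex. Let $\tau$ be cohomological of weight $\lambda$. Let $\tau_0$ be the cohomological representation of weight zero with the same central character as $\tau\otimes V(\lambda)$. We use the following three known results.

\begin{enumerate}
\item[(A)] \emph{Translation} (\cite[Proposition 2.1]{LLS}). There is a unique equivariant map $\jmath\colon\cW(\tau_0)\to\cW(\tau)\otimes V(\lambda)$ such that the component of weight $-\lambda$ of $(\jmath W)(1)$ is $W(1)v_\lambda$. It induces an isomorphism $H(\tau_0)\to H(\tau)$ that respects signs.
\item[(B)] \emph{Period relation} (\cite[Section 3]{LLS}, in the form of \cite[Theorem 1.6(a)]{JLS}). Suppose that \eqref{eq:interlace} holds, and that $\wp_m$ is formed with a pairing whose value at $z_n^{-1}v_\lambda\otimes z_r^{-1}v_\mu$ is $\pm1$. Then, for $\kappa\in H(\tau_0)$ and $\kappa'\in H(\tau_0')$,
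\[
\wp_m(\jmath\kappa,\jmath\kappa')=\pm\prod_{\sigma\mid v}\prod_{i+j\leq n}(\sqrt{-1})^{\lambda_{\sigma,i}+\mu_{\sigma,j}+m}\cdot\wp_0(\kappa,\kappa'\cdot\sgn^m).
\]
Here $\kappa'\cdot\sgn$ is obtained by multiplying the Whittaker functions by $\sgn$.
\item[(C)] \emph{Non-vanishing} (\cite{Sun}). The form $\wp_0$ on $H(\tau_0)\times H(\tau_0')$ is nonzero.
\end{enumerate}
By Lemma~\ref{lem:z}, statement (B) applies to our $\phi_m$.

\begin{proof}[Proof of Proposition~\ref{prop:arch}]
As in \cite{LLS}, we first normalise in weight zero and then translate.

Suppose that $v$ is real. For each $k$ and each sign $\xi$, there is exactly one representation of weight zero for which $\xi$ is admissible. Multiplication by $\sgn$ exchanges the two resulting lines. Choose generators $\kappa_k^\xi$ of these lines with $\kappa_k^{-\xi}=\kappa_k^\xi\cdot\sgn$, and take $\kappa_1^{+}=1$. The zeta integral and the $L$-factor do not change when both representations are twisted by $\sgn$. Hence
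\begin{equation}\label{eq:twist}
\wp_0(\kappa_n^\xi,\kappa_r^{\xi'})=\wp_0(\kappa_n^{-\xi},\kappa_r^{-\xi'}).
\end{equation}
The element $\diag(-1,1,\dots,1)$ of $\mathrm O(r)$ acts on $\mathbf X$ by $(-1)^{r-1}=(-1)^n$, and it preserves the zeta integral. So \eqref{eq:twist} vanishes unless $\xi\xi'=(-1)^n$. By (C), it is nonzero when $\xi\xi'=(-1)^n$. By induction on $n$, there is a unique scaling of the $\kappa_n^\xi$ for which this value is $1$.

If $v$ is complex, (C) gives in the same way unique generators $\kappa_k$ with $\kappa_1=1$ and $\wp_0(\kappa_n,\kappa_{n-1})=1$.

Put $\kappa(\tau,\xi)=\jmath(\kappa_k^\xi)$. In the real case, $\kappa_r^{\xi'}\cdot\sgn^m$ is the generator of sign $(-1)^m\xi'$. So if $\xi\xi'=(-1)^{n+m}$, the last factor in (B) is $1$. The same is true in the complex case, and the proposition follows.
\end{proof}

\section{Non-archimedean zeta integrals}\label{sec:fin}

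This section proves Proposition~\ref{prop:fin}. We drop $v$ from the notation and put $K=\GL_r(\cO)$ and $d=\diag(1,\dots,1,\varpi^c)\in\GL_r(F_v)$. Let $\mathbf e$ be the column ${}^t(0,\dots,0,1)$ of length $r$. If $c>0$, then
\[
x=\begin{pmatrix}d&\mathbf e\\0&1\end{pmatrix},\qquad x^{-1}\iota(k)x=\begin{pmatrix}d^{-1}kd&d^{-1}(k-1)\mathbf e\\0&1\end{pmatrix}.
\]
The last matrix is integral when the last row of $k-1$ is divisible by $\varpi^c$. This proves the first assertion.

\subsection{Unramified additive character}

We first replace $\psi_{n,v}$ by a character $\psi^\circ$ of conductor $\cO$, and take $\delta=1$. We have to show that
\begin{equation}\label{eq:unr}
Z(s,\tau(x)W_\tau,W_{\tau'})=\varepsilon(1-s-\tfrac r2,\tau^{\prime\vee},\psi^\circ)\,L^\flat(s,\tau\times\tau').
\end{equation}

We recall the values of new vectors on the torus, due to Shintani \cite{Shi}, Matringe \cite{Mat} and Miyauchi \cite{Miy}. Let $\rho$ be an irreducible generic representation of $\GL_k(F_v)$. Complete the inverse roots of $L(s,\rho)^{-1}$ by zeros to a $k$-tuple $\alpha$; at least one zero is needed if $\rho$ is ramified. For $a\in\mZ^k$ with $a_k=0$, put $\varpi^a=\diag(\varpi^{a_1},\dots,\varpi^{a_k})$. Then $W_\rho(\varpi^a)=\Delta_k(\varpi^a)^{1/2}s_a(\alpha)$ if $a$ is dominant, and $W_\rho(\varpi^a)=0$ otherwise. Here $s_a$ is the Schur polynomial and $\Delta_k$ is the modulus character of the upper Borel subgroup. If $\rho$ is unramified, the formula holds without the condition $a_k=0$.

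We have $\Delta_n(\iota(t))=\Delta_r(t)\lvert\det t\rvert$. For $c=0$, formula \eqref{eq:unr} is therefore Cauchy's identity
\begin{equation}\label{eq:cauchy}
\sum_{a_1\geq\dots\geq a_r\geq0}s_a(\alpha)s_a(\beta)q^{-s(a_1+\dots+a_r)}=\prod_{i,j}(1-\alpha_i\beta_jq^{-s})^{-1},
\end{equation}
where $\alpha$ and $\beta$ are attached to $\tau$ and $\tau'$.

Let $c>0$. Then $W_\tau(\iota(h)x)=\psi^\circ(h_{rr})W_\tau(\iota(hd))$. Substitute $h=\varpi^akd^{-1}$ with $k\in K$. As $W_\tau$ is right invariant under $\iota(K)$, the zeta integral equals
\begin{equation}\label{eq:iwasawa}
q^{c(s-\frac12)}\sum_{a_1\geq\dots\geq a_r\geq0}W_\tau(\iota(\varpi^a))\,U_{a_r}(\varpi^a)\,\Delta_r(\varpi^a)^{-1}\lvert\det\varpi^a\rvert^{s-\frac12},
\end{equation}
where
\[
U_l=\int_K\psi^\circ(\varpi^{l-c}k_{rr})\,\tau'(kd^{-1})W_{\tau'}\,dk\ \in\cW(\tau').
\]
The vector $U_l$ is invariant under $\cK_r(\varpi^{\max(c-l,0)})$. By the theory of new vectors, $U_l=0$ for $l>0$, and $U_0=GW_{\tau'}$ for a scalar $G$. Since $\tau'$ is ramified, $s_a(\beta)=0$ for $a_r>0$. Comparing with \eqref{eq:cauchy}, we see that \eqref{eq:iwasawa} equals $Gq^{c(s-\frac12)}L^\flat(s,\tau\times\tau')$. The next lemma completes the proof of \eqref{eq:unr}.

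\begin{lem}
We have $Gq^{c(s-\frac12)}=\varepsilon(1-s-\frac r2,\tau^{\prime\vee},\psi^\circ)$.
\end{lem}

\begin{proof}
Let $\omega$ be the central character of $\tau'$. Choose a smooth linear form $\ell$ on $\cW(\tau')$ with $\ell(W_{\tau'})=1$, and put $f(h)=\ell(\tau'(h)W_{\tau'})$. Let $\Phi(y)=\psi^\circ(y_{rr})$ for $y\in\mathrm M_r(\cO)d^{-1}$, and let $\Phi(y)=0$ for the other $y\in\mathrm M_r(F_v)$. Its Fourier transform $\widehat\Phi(z)=\int\Phi(y)\psi^\circ(\mathrm{tr}\,zy)\,dy$ is $q^{cr}$ times the characteristic function of the integral matrices with last row congruent to $(0,\dots,0,-1)$ modulo $\varpi^c$.

Put $X=q^{-s}$. By \cite[Theorem 3.3]{GJ}, the functions
\[
I=\frac{\int\Phi(h)f(h)\lvert\det h\rvert^{s+\frac{r-1}2}dh}{L(s,\tau')},\qquad
J=\frac{\int\widehat\Phi(h)f(h^{-1})\lvert\det h\rvert^{1-s+\frac{r-1}2}dh}{L(1-s,\tau^{\prime\vee})}
\]
are Laurent polynomials in $X$, and $J=\varepsilon(s,\tau',\psi^\circ)I$. Moreover $\varepsilon(s,\tau',\psi^\circ)=\varepsilon(0,\tau',\psi^\circ)X^c$ by \cite{JPSS81}.

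On the support of $\Phi$, the valuation of $\det h$ is at least $-c$, with equality exactly on $Kd^{-1}$. On the support of $\widehat\Phi$ it is at least $0$, with equality exactly on $-\cK_r(\varpi^c)$, a set of volume one. Consequently
\[
X^cI\in Gq^{c(r-1)/2}+X\mC[X],\qquad J\in\omega(-1)q^{cr}+X^{-1}\mC[X^{-1}].
\]
The functional equation forces both to be constant, and gives $G=\omega(-1)q^{c(r+1)/2}\varepsilon(0,\tau',\psi^\circ)^{-1}$. Thus $Gq^{c(s-\frac12)}=\omega(-1)\varepsilon(s+\frac r2,\tau',\psi^\circ)^{-1}$. We conclude by the identity $\varepsilon(s,\tau',\psi^\circ)\varepsilon(1-s,\tau^{\prime\vee},\psi^\circ)=\omega(-1)$.
\end{proof}

\subsection{The different}

In general put $\psi^\circ(y)=\psi_{n,v}(\delta^{-1}y)$. The new vectors for $\psi_{n,v}^{\pm1}$ are the left translates by $\boldsymbol\delta_n$ and $\boldsymbol\delta_r$ of those for $(\psi^\circ)^{\pm1}$, and $\boldsymbol\delta_n=\iota(\delta\boldsymbol\delta_r)$. Left translation commutes with $\tau(x)$. As in \cite{HMN}, we substitute $h\mapsto(\delta\boldsymbol\delta_r)^{-1}h$. The zeta integral becomes \eqref{eq:unr} multiplied by
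\[
\omega(\delta)^{-1}\cdot\lvert\delta\rvert^{-\frac{r(r-1)}4}\cdot\lvert\delta\rvert^{\frac{r^3-r}6}\cdot\lvert\delta\rvert^{-\frac{r(r+1)}2(s-\frac12)} .
\]
The four factors come from the central character, the measure on $N_r$, the modulus $\Delta_r(\boldsymbol\delta_r)$ and the determinant. Finally,
\[
\omega(\delta)^{-1}\varepsilon(1-s-\tfrac r2,\tau^{\prime\vee},\psi^\circ)=\lvert\delta\rvert^{r(s-\frac12)+\frac{r^2}2}\,\varepsilon(1-s-\tfrac r2,\tau^{\prime\vee},\psi_{n,v}).
\]
Adding the exponents proves Proposition~\ref{prop:fin}.\qed

\section{Comparison with the determinantal lattice}\label{sec:compare}

In \cite[Section 2.3]{HMN}, $V(\lambda)$ is realised in a space of functions on $\GL_n$. The determinantal lattice $M^{\det}(\lambda)$ is the $\mZ$-span of the products of minors in this space. Take for $v_\lambda$ the product of minors of weight $-\lambda$. Then $M(\lambda)\subset M^{\det}(\lambda)$, both lattices are modules for $\GL_{n/\mZ}$, and both have lowest weight space $\mZ v_\lambda$. The $p$-optimal periods of \cite{HMN} are defined by classes that are $\gP$-integral for $M^{\det}$.

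Suppose that $\pi$ is unramified above $p$, and let $t=\diag(p^{n-1},\dots,p,1)\in\prod_{v\mid p}\GL_n(F_v)$. We call $\pi$ \emph{ordinary at $\gP$} if the Hecke operator
\[
T=p^{N}[\cK_n(\gN)\,t\,\cK_n(\gN)],\qquad N=\sum_{\sigma,i}(n-i)\lambda_{\sigma,i},
\]
acts on the new vector by a $\gP$-unit.

\begin{prop}\label{prop:compare}
Let $\gP$ lie above $p$. Assume one of the following.
\begin{enumerate}
\item Each $M(\lambda_\sigma)\otimes\mF_p$ is a simple module for the algebraic group $\GL_n$. This holds under \textup{(H1)}.
\item The representation $\pi$ is unramified above $p$ and ordinary at $\gP$.
\end{enumerate}
Then a class in $\cL(\pi,\xi)$ is $\gP$-integral for $M^{\det}$ if and only if it is $\gP$-integral for $M$.
\end{prop}

\begin{proof}
We localise all lattices at $p$. In case (1), the map $M(\lambda_\sigma)/p\to M^{\det}(\lambda_\sigma)/p$ is nonzero on the lowest weight vector. It is therefore injective, and the two lattices are equal. Hypothesis (H1) says that the weights lie in the closure of the lowest alcove, where Weyl modules are simple \cite[II.5.6]{Jtz}.

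In case (2), the operator $p^Nt$ acts as the identity on the lowest weight line, and by positive powers of $p$ on the other weight spaces. So it maps $M_i=M+p^iM^{\det}$ into $M_{i+1}$. Write the double coset as $\coprod_ag_a\cK_n(\gN)$. The operator $T$ is induced by the formula $(Tf)(g)=p^N\sum_af(gg_a)$. It thus sends classes that are $\gP$-integral for $M_i$ to classes that are $\gP$-integral for $M_{i+1}$. Now $M_0=M^{\det}$, and $M_i=M$ for large $i$. Since $T$ acts on $\cL(\pi,\xi)$ by a unit, the assertion follows.
\end{proof}

\begin{cor}\label{cor:compare}
Assume \textup{(H2)--(H4)}. The normalised critical value of \cite{HMN}, formed with classes $\eta$ and $\eta'$, equals $e(\cO_F)^{-1}L^{\rm alg}(m;\eta,\eta')$ up to a fourth root of unity. If each of $\pi$ and $\pi'$ satisfies one of the conditions of Proposition~\ref{prop:compare}, then $e(\cO_F)$ times this value is $\gP$-integral for the $p$-optimal periods of \cite{HMN}.
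\end{cor}

\begin{proof}
The branching pairing of \cite{HMN} is defined by an embedding of representations of $\GL_r$. By \cite[Lemma 2.4]{HMN}, this embedding sends the highest weight vector to the function $y\mapsto\pm P(y\iota(w_r))$, and hence sends $v_\mu$ to $\pm P$. Pairing a function with $y^{-1}v_\lambda$ is evaluation at $y$, up to sign. So their pairing is $\pm\phi_m$.

Their evaluation of the archimedean modular symbol \cite[Main Result I]{HMN} then says the following. At each infinite place, the tensor product of their two generators is $2^{-n(n-1)}$ times ours, up to a fourth root of unity. Their constant contains the same power of $2$, which therefore cancels. The rest of their constant is a fourth root of unity times
\[
\omega_{\pi'}(\delta)^{-1}D_F^{\frac12n(n-1)m-\frac1{12}(n-1)(n-2)(2n-3)},
\]
where the id\`ele $\delta$ generates the different. For unramified $\pi'$ this is $\cC(m)/\zeta e(\cO_F)$. This proves the first assertion. The second follows from Proposition~\ref{prop:compare} and Theorem~\ref{thm:main}.
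\end{proof}

By interlacing, (H1) for $\pi$ implies the corresponding inequality for $\pi'$. So the corollary contains the integrality theorem of \cite{HMN}, with the factor $e(\cO_F)$ inserted.

\section{Sharpness of the formulation}\label{sec:examples}

In this section $n=2$, $\theta=\sqrt{-3}$, $F=\mQ(\theta)$ and $\cO=\cO_F$. Thus $e(\cO)=6$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item There are everywhere unramified $\pi$ and $\pi'$, with $\lambda_{\sigma,1}-\lambda_{\sigma,2}=10$, for which Theorem~\ref{thm:main}\,\textup{(1)} fails at the primes above $7$ if $M$ is replaced by $M^{\det}$.
\item There are $\pi$ and $\pi'$ with the same weights, and with conductors prime to $691$, for which Theorem~\ref{thm:main}\,\textup{(1)} fails at the primes above $691$ if $L^\flat$ is replaced by $L$.
\item There are $\pi$ and $\pi'$ of weight zero, satisfying \textup{(H1)--(H4)} for every $p$, for which the normalised value in Theorem~\ref{thm:main} is a unit. So the theorem fails at the primes above $2$ and $3$ if $e(\gN')$ is omitted.
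\end{enumerate}
\end{thm}

\subsection{Modular symbols}

The space $Y$ is the quotient of hyperbolic three-space by $\Gamma=\GL_2(F)\cap\cK_2(\gN)$. Integration along the geodesics $\{\alpha,\beta\}$ between cusps identifies $H^1_{\rm c}(Y,\cV_\mC)$ with the space of $\Gamma$-equivariant maps
\[
\Phi\colon\mathrm{Div}^0\,\mathbf P^1(F)\longrightarrow V_\mC .
\]
Integral classes give lattice-valued symbols. The obstruction to the converse lies in the first cohomology of the finite stabilisers; compare \cite[Proposition 4.2]{AS}. It vanishes after inverting $6$, and it also vanishes for trivial coefficients. Since $\cO$ is Euclidean, $\mathrm{Div}^0\,\mathbf P^1(F)$ is generated by the translates of $\{0,\infty\}$ under $\GL_2(\cO)$.

If $\pi'$ is a character of finite order, then $\delta(\pi')$ is that character and $\Omega(\pi')=1$. If $\pi'$ is trivial, then $\cY=\mR_{>0}$ and $j$ parametrises the geodesic $\{0,\infty\}$. For a class $\eta$ with symbol $\Phi$ we then have
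\begin{equation}\label{eq:symbol}
L^{\rm alg}(m;\eta,1)=[\eta,1]_m=\pm\phi_m(\Phi\{0,\infty\}).
\end{equation}

\subsection{The base change of $\Delta$}

Let $\Delta$ be the cusp form of weight $12$ and level one. Let $\pi_0$ be its base change to $F$, twisted so that $\lambda_\sigma=(0,-10)$ for both embeddings. It is cuspidal and everywhere unramified. If $\chi_3$ is the quadratic character modulo $3$, then
\[
L(\tfrac12+m,\pi_0)=\Gamma_\mC(m+1)^2L(m+1,\Delta)L(m+1,\Delta\otimes\chi_3)\qquad(0\leq m\leq10).
\]
Period polynomials of such base changes and their Eisenstein congruences were studied by Combes \cite{Com}. We derive what we need directly.

The lattice $M^{\det}$ has the basis $x^ay^{10-a}\bar x^b\bar y^{10-b}$ with $0\leq a,b\leq10$, where $x,y$ and $\bar x,\bar y$ are the standard bases for the two embeddings. Multiplying these monomials by $\binom{10}a\binom{10}b$ gives a basis of $M$. For $\eta\in\cL(\pi_0)$ with symbol $\Phi$, write
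\[
R(x,y)=\Phi\{0,\infty\}=\sum_{a,b}c_{ab}\,x^ay^{10-a}\bar x^b\bar y^{10-b}.
\]
By \eqref{eq:symbol},
\begin{equation}\label{eq:diag}
L^{\rm alg}(m;\eta,1)=\pm c_{mm}\Big/\binom{10}m^2 .
\end{equation}
Put $z=-x-y$, and make the same substitutions in the barred variables. Equivariance under $\GL_2(\cO)$ gives
\begin{equation}\label{eq:manin}
c_{ab}=0\ \text{ unless }a\equiv b\bmod 6,\qquad R(y,x)=-R(x,y),\qquad R(x,y)+R(y,z)+R(z,x)=0 .
\end{equation}

\begin{lem}\label{lem:diagonal}
Over a field in which $15\neq0$, a polynomial $R$ that satisfies \eqref{eq:manin} and has all $c_{mm}=0$ is zero.
\end{lem}

\begin{proof}
By the first two relations, $R=x^6\bar y^6Q(x\bar x,y\bar y)-y^6\bar x^6Q(y\bar y,x\bar x)$ for a quartic form $Q$. Put $(\bar x,\bar y,\bar z)=(1,-1,0)$ in the third relation. This gives
\[
x^6Q(x,-y)-y^6Q(-y,x)+Q(0,1)(x+y)^6(x^4-y^4)=0 .
\]
The coefficient of $x^6y^4$ is $15\,Q(0,1)$, so $Q(0,1)=0$. The first two terms have no monomial in common, so $Q=0$.
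\end{proof}

\begin{lem}\label{lem:values}
There is a class $\eta_0\in\cL(\pi_0)$ for which $c_{00},c_{11},\dots,c_{55}$ are, up to roots of unity,
\[
1680,\quad691\cdot32,\quad691\cdot105,\quad691\cdot150,\quad691\cdot105,\quad0 .
\]
The other diagonal coefficients are given by $c_{10-m,10-m}=-c_{mm}$.
\end{lem}

\begin{proof}
Put
\[
r_m=\int_0^{i\infty}\Delta(w)w^m\,dw,\qquad t_m=\frac12\int_0^{i\infty}\bigl(\Delta(w+\tfrac13)-\Delta(w-\tfrac13)\bigr)(3w)^m\,dw .
\]
Here $\cC(m)=6\zeta\cdot3^m$. So by \eqref{eq:diag}, $c_{mm}$ equals $\binom{10}m^2r_mt_m$ up to a root of unity and a nonzero factor independent of $m$. By Manin's computation \cite{Man}, there are nonzero constants $\omega_0$ and $\omega_1$ with
\begin{align*}
(r_0,r_2,\dots,r_{10})&=\omega_0\,(22680,\,-691\cdot14,\,691\cdot9,\,-691\cdot9,\,691\cdot14,\,-22680),\\
(r_1,r_3,\dots,r_9)&=\omega_1\,(48,\,-25,\,20,\,-25,\,48).
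\end{align*}
Write $\{\pm\frac13,\infty\}=\{0,\infty\}-\{0,\pm\frac13\}$, and substitute $w\mapsto w/(1\pm3w)$ on the last path. We find that $t_m$ is the integral of $\Delta$ from $0$ to $i\infty$ against the terms of
\[
(3w-1)^m-(-1)^m(3w+1)^{10-m}
\]
whose degree has parity opposite to $m$. Inserting the values of the $r_i$ gives
\[
(t_0,\dots,t_5)=(-4032000\,\omega_1,\ 691\cdot362880\,\omega_0,\ 201600\,\omega_1,\ -691\cdot22680\,\omega_0,\ -14400\,\omega_1,\ 0).
\]
Dividing $\binom{10}m^2r_mt_m$ by $54432000\,\omega_0\omega_1$ gives the listed numbers up to sign. The last assertion is the second relation in \eqref{eq:manin}.
\end{proof}

The class $\eta_0$ is algebraic, because its line is defined over a number field and $c_{00}$ is a nonzero algebraic number. Let $\gP\nmid30$. Applying Lemma~\ref{lem:diagonal} over the residue field shows that the least $\gP$-valuation of the $c_{ab}$ is attained on the diagonal. That least valuation is $0$. Hence $\eta_0$ generates the classes in $\cL(\pi_0)$ that are $\gP$-integral for $M^{\det}$.

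\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(1)}]
Take $\pi=\pi_0$, $\pi'=1$ and $m=4$. By \eqref{eq:diag}, $L^{\rm alg}(4;\eta_0,1)$ is a root of unity times $691\cdot105/210^2=691/420$. This is not integral at $7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(2)}]
Let $\gP$ lie above $691$. The lattices $M$ and $M^{\det}$ agree at $\gP$, so $\Omega(\pi_0)=\Omega_{\eta_0}$ up to a $\gP$-unit. As $c_{00}$ is a $\gP$-unit, so is $L(\frac12,\pi_0)/\Omega(\pi_0)$.

For coprime $a,c\in\cO$ put $B(a/c)=(ax+cy)^{10}(\bar a\bar x+\bar c\bar y)^{10}$. Then $\Phi_B\{\alpha,\beta\}=B(\beta)-B(\alpha)$ is a $\GL_2(\cO)$-equivariant symbol, with $\Phi_B\{0,\infty\}=(x\bar x)^{10}-(y\bar y)^{10}$. Let $\Phi$ be the symbol of $\eta_0$. Lemmas~\ref{lem:diagonal} and~\ref{lem:values} give
\[
\Phi\equiv c_{10,10}\Phi_B\pmod\gP .
\]

Choose a prime number $l$ with $l\equiv2\bmod3$ and $l\equiv1\bmod691$. It is inert in $F$. A nontrivial character of $(\cO/l)^\times/\cO^\times$ defines a Hecke character $\chi$ of finite order and conductor $(l)$. Put $\pi=\pi_0\otimes\chi$ and $\pi'=\chi^{-1}$. For $t\in\cO$ let $u_t=\left(\begin{smallmatrix}1&t/l\\0&1\end{smallmatrix}\right)$. Consider the Whittaker function
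\[
g\longmapsto\chi_l(\det g)\sum_{t\in(\cO/l)^\times}\chi_l(t)W_{\pi_{0,l}}(gu_t).
\]
Its value at $\diag(a,1)$ is a Gauss sum $G(\chi)$ if $a$ is a unit, and is $0$ otherwise. Since $L(s,\pi_l)=1$, the Kirillov model shows that this function is $G(\chi)W_{\pi_l}$. Therefore, up to a root of unity, the class $G(\chi)\delta(\pi)/\Omega_{\eta_0}$ has the symbol
\begin{equation}\label{eq:twisted}
D\longmapsto\sum_t\chi_l(t)\,u_t\Phi(u_t^{-1}D).
\end{equation}

The matrix $u_t^{-1}$ sends a primitive vector of $\cO^2$ to a power of $l$ times a primitive vector. As $l\equiv1\bmod\gP$, we get $u_tB(u_t^{-1}\alpha)\equiv B(\alpha)$ for every cusp $\alpha$. Since $\sum_t\chi_l(t)=0$, the symbol \eqref{eq:twisted} vanishes modulo $\gP$. The Gauss sum is a $\gP$-unit. It follows that $\Omega(\pi)/\Omega(\pi_0)$ has positive valuation.

For the pair $(\pi,\pi')$, the constant $\cC(0)$ is a $\gP$-unit and $\ga=\cO_E$. Also $L(s,\pi\times\pi')=L(s,\pi_0)$. So $\cC(0)L(\frac12,\pi\times\pi')/\Omega(\pi)\Omega(\pi')$ has negative valuation.
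\end{proof}

\subsection{A newform of prime level}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(3)}]
Let $\mathfrak q$ be the prime of norm $73$ with $\theta\equiv17\bmod\mathfrak q$. By Cremona's tables \cite{Cre}, there is a cuspidal $\pi$ of weight zero with conductor $\mathfrak q$ and trivial central character. Take $\pi'=1$ and $m=0$. Let $\Phi$ be the symbol of a nonzero class in $\cL(\pi)$. It is invariant under $\Gamma_0(\mathfrak q)\subset\GL_2(\cO)$.

For $\gamma\in\GL_2(\cO)$ with last row $(c,d)$, write $\Phi(\gamma\{0,\infty\})=f(c/d)$. This defines a function $f$ on $\mathbf P^1(\mF_{73})$. For $a\neq0,-1,\infty$ and $u\in\cO^\times$, Manin's relations give
\[
f(ua)=f(a),\qquad f(1/a)=-f(a),\qquad f(a)=f(a+1)+f\bigl(a/(a+1)\bigr).
\]
The number $5$ is a primitive root modulo $73$. So $f_i=f(5^i)$ is an odd function of $i\in\mZ/12$. The indices of $2,3,4,5,6,7,17$ modulo $12$ are $8,6,4,1,2,9,9$. The third relation at $a=2,4,5,6$ gives
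\[
(f_0,f_1,\dots,f_6)=f_1\cdot(0,1,2,-3,-2,-1,0).
\]
If $f_1=0$, then $\Phi$ is a boundary symbol, which is impossible for a cuspidal class. So we may assume that $f_1=1$.

Put $S(\alpha)=\Phi\{0,\alpha\}$. This function is invariant under $\alpha\mapsto u\alpha+b$ for $u\in\cO^\times$ and $b\in\cO$, and $S(1/c)=f(c)$. Thus $S(1)=0$, $S(2/3)=S(1/3)=f_6=0$ and $S(1/\theta)=f_9=3$. Let $a_\theta$ be the eigenvalue of the Hecke operator at $(\theta)$, which sends a cusp $\alpha$ to the sum of the cusps $\theta\alpha$ and $(\alpha+b)/\theta$ with $b=0,\pm1$. It sends $\{0,1/\theta\}$ to
\[
\{0,1\}+\{0,-\tfrac13\}+\sum_\pm\bigl\{\pm\tfrac1\theta,\,-\tfrac{1\pm\theta}3\bigr\}.
\]
Since $(1\pm\theta)/2$ is a unit, we get $3a_\theta=-6$, so $a_\theta=-2$. Applying the same operator to $\{0,\infty\}$ gives
\[
-2\,\Phi\{0,\infty\}=4\,\Phi\{0,\infty\}-2S(1/\theta),
\]
and hence $\Phi\{0,\infty\}=1$. So $\Phi$ is integer-valued and takes the value $1$. Its class therefore generates the integral classes in $\cL(\pi)$. By \eqref{eq:symbol}, the normalised value is $\pm1$. Without the factor $e(\cO)=6$ it would be $\pm\frac16$.
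\end{proof}

\end{document}
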